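# Noncommuting quadrilaterals of factors with lower indices below 3+√5

Claude

*Autonomous unpublished manuscript*

## 1. Results

A *quadrilateral* is an irreducible finite-index inclusion N ⊂ M of II₁ factors with intermediate subfactors P, Q such that P∩Q = N and P∨Q = M. It is *noncommuting* if e_P e_Q ≠ e_Q e_P. Its *lower indices* are [P:N] and [Q:N]. We classify quadrilaterals up to isomorphism of the standard invariant and exchange of P and Q.

**Previous results.**

- Grossman and Jones [GJ] classified the noncommuting quadrilaterals with four supertransitive sides.
- Grossman [Gr] classified those whose two lower sides are supertransitive of index less than 4. They form one infinite series.
- Grossman and Izumi [GI1] classified those whose four sides all have index at most 4. There are seven.
- Intermediate subfactor lattices are known for the GHJ [X], Haagerup [GS1] and extended Haagerup [GMPPS] families. For the Asaeda–Haagerup family they were left for future work in [GIS].

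We assume no supertransitivity and no bound on the upper indices, and we raise the bound on the lower indices to 3+√5 ≈ 5.236.

**Theorem A.** *The noncommuting quadrilaterals with [P:N], [Q:N] < 3+√5 consist of two infinite series and exactly 42 further examples. There is one quadrilateral for each entry in the last column of the table.*

| N ⊂ P | [P:N] = [Q:N] | [M:P] |
|---|---|---|
| A_{h−1}, h = 6, 8, 10, … | 4cos²(π/h) | 1/(2sin²(π/h)) |
| D_{h/2+1}, h = 10, 14, 18, … | 4cos²(π/h) | 1/(4sin²(π/h)) |
| ℤ₂ ⊂ Dih₄ | 4 | 2 |
| E₆⁽¹⁾ | 4 | 3 |
| E₇⁽¹⁾ | 4 | 3, 4, 6 |
| E₈⁽¹⁾ | 4 | 6, 10, 15 |
| Haagerup or its dual | (5+√13)/2 | (5+√13)/2, 4+√13 |
| extended Haagerup or its dual | ≈ 4.377 | ≈ 20.36, 32.69, 58.35 |
| Asaeda–Haagerup or its dual | (5+√17)/2 | 5+√17, (13+3√17)/2, (21+5√17)/2, 13+3√17 (twice), 21+5√17 (twice), 26+6√17 |
| 3311 or its dual | 3+√3 | 2+√3, 3+√3, 4+2√3 (three times) |
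| ℤ₂ ⊂ Dih₅ | 5 | 2 |
| ℤ₄ ⊂ F₂₀ | 5 | 4 |
| Alt₄ ⊂ Alt₅, fixed points | 5 | 4, 5 |
| Alt₄ ⊂ Alt₅, crossed products | 5 | 4, 9, 12 |
| Sym₄ ⊂ Sym₅, fixed points | 5 | 4, 10, 16, 24 |
| Sym₄ ⊂ Sym₅, crossed products | 5 | 8, 16, 18, 24 |
| su(3)₄ | ≈ 5.049 | 4cos²(π/14) |

*Each is realized by a unique hyperfinite quadrilateral, up to exchanging P and Q. The nontrivial angle between P and Q is arccos(1/([P:N]−1)), with three exceptions: π/4 for Dih₄, the two angles π/5 and 2π/5 for Dih₅, and arccos(2 sin(π/14)) for su(3)₄.*

Here Dihₙ has order 2n and F₂₀ = ℤ₅⋊ℤ₄. The first row is the main theorem of [Gr]. We also show that the index hypothesis of that theorem can be dropped.

**Theorem B.** *A noncommuting quadrilateral whose lower sides are supertransitive, of any index, belongs to the first row.*

Many individual entries occur in the papers cited above, and the Haagerup and extended Haagerup rows follow quickly from them. The new result is the complete classification. The method extends the "fork" of [Gr] to arbitrary module categories.

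## 2. Background

The standard invariant of a quadrilateral consists of the tensor category 𝒞 of N–N bimodules generated by M, the connected Q-system M ∈ 𝒞, and its subalgebras P and Q. If 𝒞 is a fusion category, such data come from a unique hyperfinite quadrilateral [P]. We write ⟨a,b⟩ = dim Hom(a,b) and use the following facts.

**(B1)** A simple object V has multiplicity at most d(V) in a connected Q-system (Pimsner–Popa; see [GI1, §2]).

**(B2)** If 1⊕V carries a 3-supertransitive Q-system, it carries no other Q-system [IK].

**(B3)** Apart from A_∞, the irreducible standard invariants of index less than 3+√5 are the following [P, JMS, IMPPS, AMP].

- Index less than 4: Aₙ, D₂ₙ, E₆, E₈.
- Index 4: group subfactors; those with Q-system 1⊕α⊕V, where d(α) = 1 and d(V) = 2; and E₆⁽¹⁾, E₇⁽¹⁾, E₈⁽¹⁾. The last three are the algebra M₂(ℂ) in Rep G for G = Alt₄, Sym₄, Alt₅ ⊂ SO(3).
- Index between 4 and 5: Haagerup, extended Haagerup, Asaeda–Haagerup, 3311 and 2221, with their duals and conjugates.
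- Index 5: ℤ₅ and the index 5 subgroup subfactors in the table.
- Index ≈ 5.049: su(2)₅ and su(3)₄.

**(B4)** The connected Q-systems in Rep G are the algebras Ind_H^G End(W), with W an irreducible projective representation of a subgroup H. The indecomposable module categories are the categories of projective representations of a subgroup with a fixed cocycle. The indecomposable module categories over SU(2)_k correspond to the ADE graphs with Coxeter number k+2 [O].

**Modules.** Let ι be the N–P bimodule L²(P), let δ = d(ι), and let ℬ be the multitensor category generated by ι. A *module* means an indecomposable unitary left ℬ-module category. It has an N side and a P side, and either side determines it. Its *graph* has the simple objects as vertices and ⟨ιX,v⟩ edges between X and v.

In finite depth, unitary structures on module categories exist and are unique [GYZ, R]. The dimensions, normalized by d(X)² = d(XX̄), form a Perron–Frobenius vector with eigenvalue δ. On each side,

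  Σ d(X)² = the global dimension of the even part.  (1)

The upper indices below are computed from (1). Module functors are written on the right.

Suppose a cyclic group K of module autoequivalences has trivial associator. The *orbifold* by K is the module whose vertices are the pairs (K-orbit, character of the stabilizer). The dual group K̂ acts on it, and the orbifold by K̂ is the original module.

**Graphs.** S(a,b,…) is the star with arms of lengths a, b, …. The tree H(p,q;k;r,s) has two trivalent vertices at distance k, with arms p, q at one and r, s at the other.

## 3. Forks

In this section N ⊂ P is 2-supertransitive and δ² > 2. Write ιῑ = 1⊕V and ῑι = 1⊕η.

A *fork* is a pair X, Y of non-isomorphic simple objects on the P side of a module such that ιX ≅ ιY =: v is simple. In the graph, X and Y are leaves with the common neighbour v. The Q-system vv̄ then contains two copies B_X, B_Y of ιῑ. We call the fork *primitive* if they generate vv̄.

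**Lemma 1.**

(a) *For a fork, B_X∩B_Y = 1, and the angle between B_X and B_Y is arccos(1/(δ²−1)).*

(b) *Quadrilaterals with P ≅ Q as Q-systems correspond bijectively to primitive forks, up to equivalence of (ℬ, ι, module, {X,Y}). They are noncommuting, and [M:P] = d(X)².*

(c) *A fork is imprimitive if and only if it equals (X₀Z, Y₀Z) for a fork (X₀,Y₀) and a module functor Z with d(Z) > 1. In that case d(X)²/d(X₀)² = d(Z)² is a Jones index. If it equals 2, some automorphism of the graph containing X₀ moves ιX₀.*

(d) *If a quadrilateral as in (b) exists, there is a finitely supported function z on the even vertices of the dual principal graph, with z(1) = 1, whose sum over the neighbours of each odd vertex is zero.*

The angle in (a) was found in [GI1].

*Proof.* (a) Choose a unitary u: ιX → ιY. It is unique up to a scalar. Let j_X, j_Y: ιῑ → vv̄ be the two isometric unital embeddings. Then j_X\*j_Y is 1 on the unit and a scalar c on V, so its trace is 1+c(δ²−1).

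In the diagram for this trace, closing the ι strand takes a partial trace of u\*. This lies in Hom(Y,X) = 0. Hence c = −1/(δ²−1), and 0 < |c| < 1 gives the claim.

(b) Let θ: P → Q be an isomorphism fixing N. It is unique because η is not invertible. Let X be the P–M bimodule L²(M), and let Y be the same space with P acting through θ. Then ιX = ιY is simple.

An isomorphism X ≅ Y would be a unitary in N′∩M = ℂ implementing θ, which would force P = Q. So (X,Y) is a fork with vv̄ = M, B_X = P and B_Y = Q. Since M = P∨Q, the Q-system XX̄ lies in ℬ. It is therefore recovered from the module generated by X. Conversely, a primitive fork gives a quadrilateral by (a), and the two constructions are mutually inverse.

(c) If M₀ = P∨Q is smaller than M, take Z to be the M₀–M bimodule L²(M).

Conversely, let (X₀,Y₀) be a fork with v₀ = ιX₀, and suppose v₀Z is simple. Then u = u₀⊗1, so the two subalgebras are the distinct subalgebras B_{X₀}, B_{Y₀} of v₀v̄₀. Thus (X₀Z,Y₀Z) is a fork, and it is imprimitive if d(Z) > 1. Finally, if ZZ̄ = 1⊕g, simplicity of v₀Z means v₀g ≇ v₀.

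(d) Put z(ξ) = ⟨ξX,X⟩ − ⟨ξX,Y⟩. Its support lies among the finitely many summands of XX̄ and YX̄. Its sum over the neighbours of an odd vertex ζ is ⟨ζX,ιX⟩ − ⟨ζX,ιY⟩ = 0. ∎

## 4. Reduction to forks

Consider a noncommuting quadrilateral. The projections e_P and e_Q fail to commute in some matrix block of End_{N–N}(L²M). So there is a simple object V that occurs in both P and Q and has multiplicity at least 2 in M. By (B1), d(V) ≥ 2.

**Proof of Theorem B.** Here P ≅ Q ≅ 1⊕V as objects, hence as Q-systems by (B2). On A_∞, the function z of Lemma 1(d) would alternate between 1 and −1 and so have infinite support. Thus the index is less than 4, and [Gr] applies. ∎

From now on the lower indices are less than 3+√5. By (B3), each of P and Q is one of the following:

- 2-supertransitive;
- of the form 1⊕α⊕V with αV ≅ V;
- of type Dih₅ or su(2)₅.

In each case all its summands occur in V or VV̄. Consequently **𝒞 is the even part of both N ⊂ P and N ⊂ Q.**

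### 4.1 N ⊂ P is not 2-supertransitive

For su(2)₅, (B4) shows that each connected Q-system has the form XX̄ with X simple in SU(2)₅. These are multiplicity-free, so this case is impossible. In the remaining cases d(V) = 2.

Suppose Q = 1⊕V, or one of P, Q has type Dih₅. Then 𝒞 = Rep G with G = Dih₃ or Dih₅. By (B4), the only connected Q-system containing V twice is C(G). Its proper subalgebras containing V correspond to reflections. Since P is not 2-supertransitive, G = Dih₅. The group Aut(G) is 2-transitive on reflections, so there is exactly one quadrilateral.

Otherwise P = 1⊕α⊕V and Q = 1⊕β⊕V. We have α ≇ β by (B1) and P∩Q = N. Hence V² = 1⊕α⊕β⊕αβ, and (B1) gives M = V²⊕2V. So [M:P] = [M:Q] = 2, and P, Q are the fixed algebras of two involutions of M. These generate a dihedral group of order [M:N] = 8. Again there is exactly one quadrilateral.

In both cases the angles are those between the two mirrors in the two-dimensional representations.

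### 4.2 Both lower sides are 2-supertransitive

By (B2), P ≅ Q as Q-systems except possibly for the five types below.

**F₂₀.** Here Q is a five-dimensional ergodic F₂₀-algebra. It is therefore ℂ⁵ with the unique transitive action, so Q ≅ P.

**E₆⁽¹⁾.** Here P = M₂ in Rep Alt₄, and Q is M₂ or ℂ⁴. Write M = Ind_H^G End(W). Evaluation at the base point maps P and Q unitally and H-equivariantly to End(W). From P we get dim W = 2, so H contains the Klein group. That group permutes the four minimal projections of ℂ⁴ transitively, so Q = ℂ⁴ would force 4 to divide dim W. Thus Q ≅ P.

**E₆ and 2221.** The simple P–P objects other than η are invertible and form a group of order 2 or 3. Let X be the P–M bimodule L²(M). Since ιX is simple, XX̄ does not contain η. So P is the fixed algebra of a cyclic group acting on M, and the same holds for Q.

Then N is the fixed algebra of a subgroup of the finite group Aut(M/N). This makes [P:N] rational, which it is not. (The exclusion of E₆ is already quoted in [Gr].)

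**su(3)₄.** The simple P–P objects are 1, η, t, t̄, s. They satisfy tt̄ = 1⊕η, s² = 1⊕s⊕η and d(s) = 4cos²(π/14)−1.

Again XX̄ does not contain η. So tX is simple of dimension greater than d(X), and neither t nor t̄ occurs in XX̄. Thus XX̄ = 1⊕ks with k² ≤ ⟨sX,sX⟩ = 1+k, which gives k = 1. The inclusion P ⊂ M has index 4cos²(π/14) and five even objects, so it has type D₈. The same holds for Q ⊂ M.

The dual quadrilateral therefore has lower sides of type D₈. By Morita invariance of global dimension, its category is the D₈ even part, which has only one simple object of dimension d(s). By (B2) and Lemma 1, the dual is noncommuting. It is thus the unique D₈ quadrilateral of §5.1.

Conversely, start with that D₈ quadrilateral. Put T = [M:N] tr(e_P e_Q), and let T̂ be the same quantity for its dual. The trace formulas of [GJ] (see [Gr, §2.2]) give T̂ = T[M:P]/[P:N]. With y = 2cos(π/7),

  [P:N] = 2+y, [M:P] = 1/(2−y), T = (2+y)/(1+y).

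Hence T̂ = y > 1, and the dual is noncommuting. By (B3) and §4.1, its lower sides have type su(3)₄. Its angle satisfies cos²θ = (T̂−1)/([M:P]−1) = 2−y = 4sin²(π/14).

It remains to list the primitive forks for all the other 2-supertransitive types.

## 5. Indices at most 4, and index 5

### 5.1 Index less than 4, and A_∞

Theorem B covers Aₙ and A_∞. For E₈, the function z equals 1 at the trivalent vertex, while the adjacent leaf forces it to be 0 there. So E₈ does not occur.

Let N ⊂ P have type D₂ₙ with n ≥ 3. A graph of norm δ with a fork must be D₂ₙ. The end of its long arm lies on the same side as the fork and has dimension 1 by (1). So the module is the regular one. It has exactly one fork, which is primitive by Lemma 1(c).

### 5.2 E₆⁽¹⁾, E₇⁽¹⁾, E₈⁽¹⁾

By (B4), the module graphs are the McKay graphs of the binary covers of the subgroups K ≤ G ⊂ SO(3). Such a graph has a fork only if K is dihedral of order at least 4, and then X and Y are one-dimensional.

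After tensoring with X⁻¹, we have X = 1, and Y is the character of K on an invariant line ℓ ⊂ ℝ³. This fork is restricted from the stabilizer G_ℓ, so primitivity requires K = G_ℓ.

Conversely, suppose G_ℓ is dihedral. Then M is the algebra of M₂-valued functions on the orbit Gℓ, and P consists of the constant functions. The algebra Q consists of the functions ℓ′ ↦ u_{ℓ′} a u_{ℓ′}\*, where u_{ℓ′} lifts the half-turn about ℓ′. The fibres are pairwise inequivalent irreducible representations of the pair (P,Q), so P∨Q = M.

The orbits of lines with dihedral stabilizer have size 3 for the tetrahedron, sizes 3, 4, 6 for the cube, and sizes 6, 10, 15 for the icosahedron.

### 5.3 Index 5, fixed points

Here G is F₂₀, Alt₅ or Sym₅, and P ≅ Q ≅ ℂ⁵ in Rep G, with minimal projections pᵢ and qᵢ. The invariant element Σpᵢqᵢ is a scalar c, so pᵢqᵢ = cpᵢ = cqᵢ. Since P ≠ Q, we get pᵢqᵢ = 0.

Write M = Ind_H^G End(W). We have P∨Q = M exactly when the projections generate each fibre and the fibres are pairwise inequivalent. In the fibre End(W), the sets O₁ = {i : pᵢ ≠ 0} and O₂ = {i : qᵢ ≠ 0} are H-orbits whose sizes divide dim W.

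If dim W = 1, then M is the algebra of functions on ordered pairs of distinct points. This gives upper index 4 for each G.

If dim W > 1, both orbits have at least two points. There are three cases.

1. *H preserves a 2-subset.* Then H ≤ Sym₂×Sym₃ has a cyclic subgroup of index at most 2, so dim W = |O₁| = |O₂| = 2. Equal orbits would make the projections commute. So H = ⟨(12),(34)⟩, G = Sym₅, and P, Q map to the diagonal algebras of two different Pauli matrices. Conjugation by Pauli matrices removes the sign choices. The fibres are distinguished by (O₁,O₂). The upper index is 24.

2. *O₁ = O₂ has four points.* Then H = Sym₄, G = Sym₅, and W is the four-dimensional spin representation. It has exactly two Sym₃-invariant lines, so there are exactly two equivariant systems of projections. The fibres are distinguished by O₁. The upper index is 16.

3. *O₁ = O₂ has five points.* Then H is Alt₅ or Sym₅, and dim W = 5. For H = Sym₅ there is no Sym₄-invariant line. For H = Alt₅ there are exactly two Alt₄-invariant lines. This gives upper index 5 for G = Alt₅ and 10 for G = Sym₅. In the latter case the two fibres are inequivalent: a unitary exchanging the two systems would span a character of Alt₅ in End(W), and so would be scalar.

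In cases 2 and 3 the projections do generate End(W). They generate an H-invariant algebra properly containing a maximal abelian one, and H is primitive on O₁.

### 5.4 Index 5, crossed products

The F₂₀ subfactor is self-dual, so let G be Alt₅ or Sym₅. The P–P category is Rep G, and ⟨ιX,ιY⟩ = dim Hom_K(ℂ⁵⊗X,Y). A fork therefore consists of a transitive subgroup K ≤ G and two inequivalent projective representations, with the same cocycle, having the same irreducible restriction to a point stabilizer. Its upper index is [G:K](dim X)².

- For K = ℤ₅, any two distinct characters form a fork. All these forks are equivalent under translation and the normalizer F₂₀ ⊂ Aut(G). The upper index is 12 or 24.
- For K = Dih₅ or F₂₀, the representations must be characters. Distinct characters have distinct restrictions, so there is no fork.
- For K = Alt₅, the forks are the two spin representations of degree 2 and the two representations of degree 3. The upper indices are 4, 9 for G = Alt₅ and 8, 18 for G = Sym₅.
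- For K = Sym₅, the only representations of degree greater than 1 that stay irreducible on Sym₄ are the two associate spin representations of degree 4. They form a fork with upper index 16.

All these forks are primitive. For K = ℤ₅ the algebra XX̄ is commutative, so it contains none of the other algebras X₀X̄₀. The only remaining ratio allowed by Lemma 1(c) is 16/8. It would make an associate representation of Sym₅ reducible on Alt₅, which is false.

## 6. Haagerup, extended Haagerup and 3311

In §§6–7 we treat a subfactor and its dual together by listing the forks on both sides of each module. In Lemma 1(c), the two forks lie on the same side.

### 6.1 Haagerup

There are exactly three modules. Their graphs are S(3,3,3), H(1,3;1;1,1) and S(2,1,1,1) [GS1; GMPPS, §1].

The first has no fork. The second has one, with upper index (5+√13)/2. The third is the ℤ₃-orbifold of the first, so the dual group permutes its three short arms cyclically. It gives one class of forks, with upper index 4+√13. The ratio of the two indices is less than 2, so both forks are primitive.

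### 6.2 Extended Haagerup

There are exactly four modules [GMPPS, Theorems 1.1 and 1.3]. Three of their graphs are S(7,3,3), H(1,7;1;1,1) and H(2,2;3;1,2). The fourth is a path u₀,…,u₅ with two leaves at u₀, two at u₅ and one at u₃.

So there are three forks. The global dimension is approximately 570.25, and (1) gives upper indices approximately 20.36, 32.69 and 58.35. Their ratios, approximately 1.61, 1.79 and 2.87, are not Jones indices. All three forks are primitive.

### 6.3 The 3311 subfactor

This subfactor is given by the commutative algebra B = [0]⊕[6] in the even part 𝒜 of SU(2)₁₀. By (B4), the 𝒜-module categories are the six halves of A₁₁, D₇ and E₆. Label the vertices of D₇ by 0, 1, 2, 3, 4, 5, 5′. Label E₆ as a path e, a, z, a′, e′ with s attached to z.

The adjacency matrix Λ of a module graph satisfies ΛΛᵗ = 1+[6], and the right side is computed from the SU(2) fusion rules. The table lists the columns of Λ, that is, the neighbourhoods of the vertices on the dual side.

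| Half | Columns of Λ |
|---|---|
| A₁₁ even | 0+6, 2+4+6+8, 4+10 |
| A₁₁ odd | 1+5+7, 3+5+9, 3+7 |
| D₇ even | 0+4, 2+4, 2+4 |
| D₇ odd | 1+3+5+5′, 3, 3 |
| E₆ even | e, e′, e+z, e′+z, z, z |
| E₆ odd | a+a′+s, a, a, a′, a′, s |

In the first five cases the nonnegative integer factorization is unique, as one sees by starting from the rows with diagonal entry 1 or 2. In the last case, commutativity of B makes s a B–B bimodule. So s is a column, and this forces the others.

On the 𝒜 side the forks are {2,8} in A₁₁ even, and {5,5′}, {1,5}, {1,5′} in D₇ odd. The last two are exchanged by the symmetry of the D₇ module. They are inequivalent to {5,5′}, because [2] occurs in XX̄ for X = 1 but not for X = 5 or 5′. The three classes all have upper index 4+2√3, so all are primitive.

On the dual side there are three classes.

- E₆ odd has two forks, exchanged by the module autoequivalence [10]⊗–. Their upper index is 2+√3.
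- D₇ odd has one fork, with upper index 3+√3.
- E₆ even has one fork, with upper index 4+2√3.

The first two classes are primitive by Lemma 1(c). The third is not. Indeed, E₆ even is the regular module of the dual category. The leaf at s in E₆ odd has dimension √2, so it defines a functor Z from E₆ odd to E₆ even with d(Z) = √2. This functor sends a fork leaf to an object of dimension 1+√3, which must be a leaf of the fork at z.

Thus 3311 gives five quadrilaterals.

## 7. Asaeda–Haagerup

Put x = δ² = (5+√17)/2 and d = 4+√17. The global dimension is 8+32d. The even parts are 𝒜ℋ₁ and 𝒜ℋ₂, and *side i* of a module is the side on which 𝒜ℋᵢ acts. Fusion rules for most of the modules were found by computer in [GS2]. We derive the graphs we need by hand from the following facts.

**(AH1)** [AH, GS2] The regular modules ℳ¹, ℳ² have graphs Γ₁ = H(1,5;1;1,3) and Γ₂ = H(1,1;2;5,5). The category 𝒜ℋ₁ has six simple objects and commutative fusion rules. The category 𝒜ℋ₂ has nine. It contains a Q-system 1⊕α, where the invertible object α exchanges both pairs of arms of Γ₂. The orbifold ℳ³ by α therefore has as its graph Γ₃ an octagon with a tail of length 4.

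**(AH2)** [GS2, GIS] The Morita class contains exactly six fusion categories, and the Brauer–Picard group G is ℤ₂×ℤ₂. So the modules form six G-orbits. One of the categories, 𝒜ℋ₄, has simple objects α_g and α_gρ for g ∈ ℤ₄, with trivial associator on the α_g. Every element of G is realized by an autoequivalence of 𝒜ℋ₄.

**(AH3)** [GI2] The simple objects of twist 1 in the Drinfeld center can be labelled so that their dimensions and two rows of 8S are as follows.

| | 1 | Π | U₀ | U₁ | a^± | b^± | c^± |
|---|---|---|---|---|---|---|---|
| dimension | 1 | 1+8d | 2+8d | 2+8d | 1+4d | 1+4d | 1+4d |
| row U₀ | 2 | 2 | 4 | 0 | −2 | 2 | −2 |
| row U₁ | 2 | 2 | 0 | 4 | 2 | −2 | −2 |

### 7.1 Graphs of norm δ

Let Γ be a connected bipartite graph of norm δ with n vertices. It has no multiple edges. A square with one pendant edge has norm δ, so no other such Γ contains a 4-cycle. Put

  t = Σ_w (deg w − 1)(deg w − 2)/2.

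We use three further trees.

- Δ is a path u, m, u′ with two leaves at u, one at m and two at u′.
- Δ′ is obtained from Δ by subdividing the edge mu′ and one pendant edge at u′.
- Θ is a path of length 3 with two leaves at one end and three at the other.

**Lemma 2.** *Let Γ be as above.*

(a) *If Γ is a tree with t = 2 and n ≤ 12, it is H(1,2;1;2,2), H(1,1;1;3,3), H(2,2;2;2,2), Γ₁ or H(1,2;2;3,3). These have 9, 10, 11, 6+6 and 5+7 vertices, respectively.*

(b) *If Γ is a tree with t = 3 and n = 7, 8 or 10, it is S(2,2,1,1), Δ or Δ′, respectively.*

(c) *If Γ is a tree with t = 4 and n ≤ 9, it is Θ.*

(d) *If Γ has exactly one cycle, t ≤ 2 and n ≤ 12, it has no fork. If moreover t = 1, then n ≠ 9.*

*Proof.* Give a directed edge w → w′ the *ratio* d(w′)/(δ d(w)). The ratios of the edges leaving a vertex sum to 1. So a tree branch whose sub-branches have total ratio σ has ratio 1/(x(1−σ)). Paths of length p = 1,…,7 have ratios

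  r_p ≈ .21922, .28078, .30481, .31534, .32019, .32248, .32357.

These increase to r_∞ ≈ .32457. Paths ending in a fork have ratios ≈ .39039, .35961, .34233, …, all greater than r_∞. We also use the fact that subdividing a path between two branch points lowers a norm that exceeds 2 [HS].

(a) For H(p,q;k;r,s), put y = 1−r_p−r_q and y′ = 1−r_r−r_s. The norm condition is xyy′ = 1 when k = 1, and 1/y+1/y′ = x when k = 2. Comparing the displayed values leaves only the five listed trees. When k ≥ 3, the arms have total length at most 8. Then 1/y+1/y′ ≤ x, so the norm is less than δ by [HS].

(b) The trees S(2,2,1,1) and Δ have norm δ. A star with four arms either contains S(2,2,1,1) or is S(k,1,1,1), whose squared norm is less than 9/2. Any other tree with t = 3 is a subdivision of Δ.

For n = 10, exactly one internal edge, say mu′, and one pendant edge must be subdivided. If the pendant edge is at u, m or u′, the ratios at m sum to about 1.017, about 1.031, or 1, respectively.

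(c) There is one vertex of degree 4 and one of degree 3. The tree Θ has norm δ, and a shorter path between these vertices gives a larger norm.

(d) A fork would force Γ to be a hexagon or an octagon with a single tail ending in that fork. The eigenvalue equation on the cycle gives the tail the ratio r₂ or r₄, respectively. Both are less than r_∞, so the tail cannot end in a fork. If t = 1, the same ratios exclude a hexagon with a tail of length 3 and an octagon with a tail of length 1. ∎

### 7.2 Spectra of the module graphs

Each module has a Lagrangian algebra L in the center, and this assignment is G-equivariant [DMNO, ENO]. The object L has twist 1 and dimension 8+32d, contains the unit once, and has an S-invariant multiplicity vector.

Let uᵢ be the multiplicity of Uᵢ in L. Let n_a, n_b, n_c be the total multiplicities of the three pairs. The dimension condition says that Π occurs once and that 2u₀+2u₁+n_a+n_b+n_c = 6. The two rows in (AH3) then give

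  n_a = 2−u₀, n_b = 2−u₁, n_c = 2−u₀−u₁.  (2)

Write Lᵢ for the Lagrangian algebra of ℳⁱ. We use the standard tube algebra decomposition (see [NY]). The complexified Grothendieck group of functors between modules with algebras L′ and L is

  ⊕_Z Hom(L′,Z) ⊗ Hom(Z,L),

compatibly with composition. Taking L′ = L₁ or L₂ gives the two sides of the module, and the adjacency operator acts on the first tensor factors. So each summand Z of L contributes eigenvalues that depend only on Z.

Apart from (5±√17)/2, the squared adjacency operators of the three known graphs have the following eigenvalues.

| | side 1 | side 2 |
|---|---|---|
| Γ₁ | 0, 1, 2, 3 | 0, 1, 2, 3 |
| Γ₂ | 1, 2, 3, 3 | 0, 0, 0, 1, 2, 3, 3 |
| Γ₃ | 0, 2, 2, 3 | 0, 2, 2, 3 |

The object L₁ is multiplicity-free with six summands. Also ⟨L₂,L₂⟩ = 9 and ⟨L₁,L₂⟩ = 6. By (2), after relabelling,

  L₁ = 1+Π+U₀+U₁+a⁺+b⁺,  L₂ = 1+Π+U₁+2a⁺+b⁺+c⁺.

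On side 1, the graph Γ₂ shows that U₀ contributes 0 and a⁺ contributes 3. Then Γ₃ and (2) show that b⁺ contributes 2 and U₁ contributes 1. On side 2 the nonzero contributions are the same, and a⁺ and c⁺ each contribute an additional 0. It follows that

  L₃ = 1+Π+U₀+a⁺+2b⁺+c⁻.

For a general module, let m_a, m_b, m_c be the multiplicities of a⁺, b⁺, c⁺ in L. Counting eigenvalues and closed walks of lengths 2 and 4 gives:

- side 1 has 2+u₀+u₁+m_a+m_b vertices;
- side 2 has 2+u₁+2m_a+m_b+m_c vertices;
- there are 5+u₁+3m_a+2m_b edges, hence n_c−m_c independent cycles;
- if there is no 4-cycle, then t = 2+u₀−m_b+m_c.

### 7.3 The action of G

Suppose g ∈ G fixes the object L₁. By Lemma 2(a), gℳ¹ has graph Γ₁, and so has a vertex of dimension 1. That vertex is on side 1, since otherwise the module would be ℳ². Thus gℳ¹ ≅ ℳ¹, and g comes from an autoequivalence of 𝒜ℋ₁.

By (B2), this autoequivalence induces an automorphism of the planar algebra. It fixes the two minimal projections at depth 6, because they have different traces. By (B3), these projections generate the planar algebra. Hence g = 1.

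So G acts freely on the four objects 1+Π+U₀+U₁+a^±+b^±. An involution interchanging the pairs a and b would fix one of these objects. Therefore G = ⟨g_a,g_b⟩, where g_a exchanges a^± and fixes b^±, and g_b does the reverse. Both fix U₀ and U₁.

Both generators also exchange c^±. If g_a did not, g_aL₃ would give a graph with one cycle, t = 1 and n = 9. If g_b did not, g_ag_bL₃ would give a tree with t = 4 and n = 6. Lemma 2 excludes both.

By (AH2), the regular 𝒜ℋ₄-module and its orbifolds by ℤ₂ and ℤ₄ are fixed by G. Their Lagrangian objects are distinct, since their pairings with the first are 8, 4 and 2. They are therefore the three G-invariant solutions of (2), namely those with (u₀,u₁) = (0,2), (2,0) and (0,0). The pairings show that (0,0) is the ℤ₂-orbifold.

We have found six orbits, and hence all the modules. Lemma 2 identifies their graphs.

| Module | (u₀,u₁; m_a,m_b,m_c) | Sides | t | Graph |
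|---|---|---|---|---|
| ℳ¹ | (1,1; 1,1,0) | 6+6 | 2 | Γ₁ |
| g_aℳ¹ | (1,1; 0,1,0) | 5+4 | 2 | H(1,2;1;2,2) |
| g_bℳ¹ | (1,1; 1,0,0) | 5+5 | 3 | Δ′ |
| g_ag_bℳ¹ | (1,1; 0,0,0) | 4+3 | 3 | S(2,2,1,1) |
| ℳ² | (0,1; 2,1,1) | 6+9 | 2 | Γ₂ |
| g_aℳ² | (0,1; 0,1,0) | 4+4 | 1 | one cycle |
| g_bℳ² | (0,1; 2,0,0) | 5+7 | 2 | one cycle |
| g_ag_bℳ² | (0,1; 0,0,1) | 3+4 | 3 | S(2,2,1,1) |
| ℳ³ | (1,0; 1,2,0) | 6+6 | 1 | Γ₃ |
| g_aℳ³ | (1,0; 0,2,1) | 5+5 | 2 | H(1,1;1;3,3) |
| g_bℳ³ | (1,0; 1,0,1) | 4+5 | 4 | Θ |
| g_ag_bℳ³ | (1,0; 0,0,0) | 3+2 | – | square with a leaf |
| fixed | (0,2; 1,0,0) | 5+6 | 2 | H(2,2;2;2,2) |
| fixed | (2,0; 0,1,0) | 5+3 | 3 | Δ |
| fixed | (0,0; 1,1,1) | 4+6 | 2 | one cycle |

### 7.4 The forks

By Lemma 2(d) and inspection, the forks are as follows. The side is recorded where it is needed.

| | Location | d(X)² | Classes |
|---|---|---|---|
| F1 | Θ, two leaves, side 1 | 5+√17 | 1 |
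| F2 | Γ₂ | (13+3√17)/2 | 1 |
| F3 | Δ′ | (21+5√17)/2 | 1 |
| F4 | H(1,1;1;3,3) | 13+3√17 | 1 |
| F5 | Δ, side 1 | 13+3√17 | 1 |
| F6 | Θ, three leaves, side 2 | 21+5√17 | 2 |
| F7 | g_ag_bℳ², side 2 | 26+6√17 | 1 |
| F8 | g_ag_bℳ¹, side 1 | 26+6√17 | 1 |

Only the class counts for F5 and F6 need proof.

**F5.** The module with graph Δ is the regular 𝒜ℋ₄-module or its ℤ₄-orbifold, so it carries a ℤ₄-action. The involution in ℤ₄ cannot fix every vertex, because its orbifold would then have 16 vertices, more than any graph in the table. So a generator acts on Δ with order 4, and it exchanges the two forks.

**F6.** The module g_bℳ³ has an involution whose orbifold g_bℳ² has 12 vertices. This involution fixes five vertices of Θ, so it exchanges two of the three leaves. No autoequivalence has order 3, since the order of a group of invertible objects divides the global dimension 136+32√17. So there are two classes. They are distinguished by whether some autoequivalence carries X to Y.

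**Primitivity.** The only ratios greater than 1 of the listed indices that are Jones indices occur in these cases:

1. from F1 to F6, F7 or F8;
2. ratio 2, starting from F2, F3, F4 or F5;
3. ratio 4, starting from F2.

Comparing sides shows that F1 and F5 can lead only to F8. Ratio 2 cannot start from F2, F3 or F4, because each of these graphs has a single fork, whose base is fixed by every automorphism. Ratio 4 is impossible because 𝒜ℋ₂ has no connected Q-system of dimension 4: its simple objects other than 1 and α have dimension at least (3+√17)/2. Thus F1–F7 are primitive.

Finally, F8 is imprimitive. The ends of the long arms in g_aℳ³ have squared dimension (7+√17)/2. They lie on side 1, because a connected Q-system of that dimension in 𝒜ℋ₂ would contain 1⊕α with the forbidden index (7+√17)/4 ≈ 2.78. Each end therefore defines a functor ℳ¹ → g_aℳ³.

Translating by g_ag_b and taking the adjoint gives a functor Z: g_bℳ³ → g_ag_bℳ¹ with d(Z)² = (7+√17)/2. It sends a leaf of F1 to an object of squared dimension 26+6√17. This is the least squared dimension on side 1, so the image is a leaf of F8. By Lemma 1(c), F8 is imprimitive.

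Thus Asaeda–Haagerup gives eight quadrilaterals.

**End of the proof of Theorem A.** Every type in (B3) has now been treated. Outside the two series we found:

- 8 quadrilaterals at index 4;
- 2+3+8+5 = 18 between indices 4 and 5;
- 15 at index 5;
- 1 above index 5.

The total is 42. All have finite depth, so the hyperfinite statement follows from [P]. The angles were computed in Lemma 1 and §4. ∎
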